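\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title[Almost profinite rigidity amongst free-by-cyclic groups]{A short proof of almost profinite rigidity amongst irreducible free-by-cyclic groups}
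\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes and Kudlinska showed that an irreducible free-by-cyclic group with first Betti number one has the same finite quotients as only finitely many irreducible free-by-cyclic groups. We give a short proof of their theorem. We average the absolute values of the Lefschetz numbers of the lifts of the monodromy to a finite cover of the fibre. A pigeonhole argument shows that the profinite completion determines these averages, and a lemma about paths in a tree shows that they determine the stretch factor. The only deep inputs are the existence of train tracks and conjugacy separability.
\end{abstract}

\maketitle

\section{Introduction}

Call two finitely generated groups \emph{profinitely isomorphic} when their profinite completions are isomorphic as topological groups. By \cite{DFPR}, this happens exactly when they have the same finite quotients. A member $G$ of a class $\mathcal C$ is \emph{almost profinitely rigid amongst $\mathcal C$} if the members of $\mathcal C$ profinitely isomorphic to $G$ fall into finitely many isomorphism types.

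The model for results of this kind comes from low-dimensional topology. Liu proved that a mapping class is determined, up to finitely many conjugacy classes, by its actions on finite quotients of the surface group \cite{LiuMCG}. He then proved that finite volume hyperbolic $3$-manifold groups are almost profinitely rigid amongst $3$-manifold groups \cite{Liu3}. Both arguments recover the stretch factor of a pseudo-Anosov map by detecting its periodic orbits in finite quotients. For later developments see \cite{Hanany,Xu}.

In this paper a \emph{free-by-cyclic group} is a group $G$ with an epimorphism $\varphi\colon G\to\Z$ whose kernel $F$, the \emph{fibre}, is free of finite rank $n\geq1$. Conjugation by any $t\in\varphi^{-1}(1)$ defines the \emph{monodromy} $\Phi\in\Out(F)$. We call $\Phi$ \emph{reducible} if there is a decomposition $F=U_1*\dots*U_s*V$, with $s\geq1$ and each $U_i$ non-trivial and proper, such that $\Phi$ permutes the conjugacy classes of the $U_i$. Otherwise $\Phi$ is \emph{irreducible}. The group $G$ is \emph{irreducible} if its monodromy is irreducible for some choice of $\varphi$.

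Bridson and Reid began the study of the profinite completions of these groups \cite{BR}. Rigidity results are now known for fibres of rank two \cite{BRW}, for groups with centre \cite{BP}, and for a hyperbolic example \cite{AHLP}. On the other hand, Nyberg-Brodda has found non-isomorphic free-by-cyclic groups with the same completion \cite{NB}. Our purpose is to give a simpler proof of the main theorem of Hughes and Kudlinska \cite[Theorem~A]{HK}, which is the second sentence below.

\begin{thmA}
If $G$ is free-by-cyclic and $b_1(G)=1$, then up to isomorphism only finitely many irreducible free-by-cyclic groups are profinitely isomorphic to $G$. In particular, if $G$ is itself irreducible, then it is almost profinitely rigid amongst irreducible free-by-cyclic groups.
\end{thmA}

The proof in \cite{HK} passes through twisted Alexander polynomials, a theorem of Ueki \cite{Ueki}, twisted Reidemeister torsion, rational characters of finite groups, Nielsen numbers of improved relative train tracks, and the geometry of Outer space. It also establishes the profinite invariance of hyperbolicity in order to split into cases, and one case is settled by Liu's theorem on $3$-manifolds. We use none of these, and we use no result of \cite{HK}.

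We do keep the plan of Liu and Hughes--Kudlinska, which is to bound the stretch factor by separating periodic orbits in finite quotients. We also keep two of their inputs: the train track theorem of Bestvina--Handel \cite{BH}, and conjugacy separability. For the latter it is quickest to quote Dahmani--Hughes--Kudlinska--Touikan \cite{DHKT}, but Remark~\ref{rem:older} shows that earlier published results are enough.

\subsection{Profinite invariants}
The proof rests on one invariant. Call $K\leq F$ \emph{admissible} if it has finite index in $F$ and is normal in $G$. An element $g\in G$ acts by conjugation on $H_1(K;\Z)$, and the integer
\[L_K(g)=1-\tr\bigl(g\mid H_1(K;\Z)\bigr)\]
depends only on the coset $gK$. For $k\in\Z$, the set $\varphi^{-1}(k)$ consists of $[F:K]$ such cosets. We define the \emph{mean Lefschetz numbers}
\begin{equation}\label{eq:def}
\cL_K(k)=\frac{1}{[F:K]}\sum_{gK\subseteq\varphi^{-1}(k)}|L_K(g)|,
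\qquad
\cL_\varphi(k)=\sup_{K\text{ admissible}}\cL_K(k).
\end{equation}
Averaging over lifts is a classical device in Nielsen theory \cite{JiangBook}, and $\cL_\varphi$ is a finite-cover version of the norm of the generalised Lefschetz number studied by Jiang \cite{Jiang}. We shall need no fixed point theory beyond the Hopf trace formula.

\begin{thmB}
Let $(G_A,\varphi_A)$ and $(G_B,\varphi_B)$ be profinitely isomorphic free-by-cyclic groups with monodromies $\Phi_A$ and $\Phi_B$, and suppose that $b_1(G_A)=1$. After replacing $\varphi_A$ by $-\varphi_A$ if necessary, the following hold:
\begin{enumerate}
\item the fibres have the same rank;
\item $\Phi_A$ and $\Phi_B$ have the same characteristic polynomial on the first homology of the fibre;
\item $\cL_{\varphi_A}(k)=\cL_{\varphi_B}(k)$ for every $k\in\Z$;
\item if both monodromies are irreducible, then their stretch factors satisfy $\lambda(\Phi_A)=\lambda(\Phi_B)$ and $\lambda(\Phi_A^{-1})=\lambda(\Phi_B^{-1})$.
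\end{enumerate}
\end{thmB}

Part (1) is due to Bridson--Reid \cite{BR}. Parts (2) and (4) correspond to parts of \cite[Theorem~B]{HK}, where the invariants are unordered pairs attached to $\Phi$ and $\Phi^{-1}$. Here a single choice of sign serves throughout.

Two short arguments do the work. The first, Lemma~\ref{lem:signs}, shows that the edges of a train track never cancel one another in a Lefschetz number on the universal cover. Because $\cL_\varphi$ is a sum of absolute values, this is all we need to know, and we never count Nielsen classes.

The second, Proposition~\ref{prop:power}, deals with the unit $\mu\in\Zh^\times$ by which a profinite isomorphism rescales $\varphi$. Hanany \cite[Corollary~1.5]{Hanany} has shown that $\mu=\pm1$ as soon as some homological eigenvalue is not a root of unity, and has noted the relevance of this to free-by-cyclic groups. His proof builds on work of Liu \cite{LiuVol} and uses Mahler's $p$-adic transcendence theorem, Schinzel's theorem on primitive divisors, and Ueki's theorem. We prove the form we need from the pigeonhole principle and an estimate of a norm.

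\subsection{Almost profinite rigidity and applications}
Following \cite{HK}, call $G$ \emph{super irreducible} if $n\geq2$ and every positive power of $\Phi$ acts irreducibly on $H_1(F;\Q)$. As in \cite{HK}, such groups can be compared with all free-by-cyclic groups.

\begin{corC}
Every super irreducible free-by-cyclic group is almost profinitely rigid amongst free-by-cyclic groups.
\end{corC}

Random monodromies are super irreducible by work of Rivin \cite{Rivin}, and this is how the result on generic groups in \cite{HK} is obtained. We also recover the finiteness theorem of \cite{HK} for conjugacy in $\Out(\widehat F_n)$, without their assumption that the automorphism is atoroidal.

\begin{thmD}
Let $n\geq2$. The irreducible elements of $\Out(F_n)$ which map into a given conjugacy class of $\Out(\widehat F_n)$ all have the same stretch factor, and they form finitely many conjugacy classes in $\Out(F_n)$.
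\end{thmD}

We do not revisit the other results of \cite{HK}, such as those on hyperbolicity, twisted invariants, reducible monodromies and Coxeter groups.

\subsection{An unanswered question}
Conjugacy separability enters at one point only, in the proof of Proposition~\ref{prop:trace}(2). The inequality proved there is a concrete statement about finite covers of a graph.

\begin{question}
Can Proposition~\ref{prop:trace}(2) be proved without the theory of special cube complexes, on which the separability theorems we quote depend?
\end{question}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the two quoted theorems and some standard facts. In Section~\ref{sec:lefschetz} we show that $\cL_\varphi$ grows at the rate of the stretch factor. Section~\ref{sec:regularity} treats the unit $\mu$, and Section~\ref{sec:invariance} deduces Theorem~B. We prove Theorem~A and Corollary~C in Section~\ref{sec:main}, and Theorem~D in Section~\ref{sec:conjugacy}.

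\subsection{Notation}
The following symbols are used throughout.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$(G,\varphi)$, $F$, $\Phi$ & Free-by-cyclic group, its fibre, its monodromy\\
$K$, $\overline K$ & Admissible subgroup, its closure in $\widehat G$\\
$f$, $M$, $\lambda_f$ & Graph map, its incidence matrix, the spectral radius of $M$\\
$\cL_\varphi$, $\Lambda_\varphi$ & Mean Lefschetz numbers, their growth rate\\
$\Theta$, $\mu$ & Isomorphism of profinite completions, its unit\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries on free group automorphisms}\label{sec:prelim}

\subsection{Topological representatives}
A \emph{topological representative} of $\Phi\in\Out(F)$ is a homotopy equivalence $f\colon\Gamma\to\Gamma$ of a finite connected graph which induces $\Phi$ under an identification $\pi_1\Gamma\cong F$. It is required to send vertices to vertices and edges to non-trivial reduced edge paths. Every $\Phi$ has a topological representative on a rose.

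List the edges as $e_1,\dots,e_r$. The entry $M_{ij}$ of the \emph{incidence matrix} $M$ counts the passages of $f(e_i)$ over $e_j$, in either direction. We do not tighten images of paths, so $M^k$ counts the passages of $f^k$ in the same way. The matrix $M$ is \emph{irreducible} if each entry is positive in some power of $M$. We write $\lambda_f\geq1$ for the spectral radius of $M$.

An edge path $\sigma$ is \emph{legal} if $f^k(\sigma)$ is reduced for all $k\geq0$, and $f$ is a \emph{train track map} if every edge is legal. In that case $\lambda(\Phi)=\lambda_f$ is the \emph{stretch factor} of $\Phi$. It does not depend on the train track map chosen; this is standard, and also follows from Corollary~\ref{cor:growth}. When $n=1$, a map of the circle is a train track representative.

\begin{thm}[Bestvina--Handel]\label{thm:BH}
Let $n\geq2$. Every irreducible $\Phi\in\Out(F_n)$ is represented by a train track map with irreducible incidence matrix, on a graph whose vertices all have valence at least three.
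\end{thm}

This is \cite[Theorem~1.7]{BH}. The condition on valence comes from its proof: a representative with irreducible matrix and least $\lambda_f$ is a train track map, and vertices of valence one or two can be removed without increasing $\lambda_f$ \cite[Lemmas~1.11 and~1.13]{BH}. The next lemma is a well-known consequence.

\begin{lemma}\label{lem:finite}
For $n\geq2$ and $C\geq1$, the irreducible $\Phi\in\Out(F_n)$ with $\lambda(\Phi)\leq C$ form finitely many conjugacy classes.
\end{lemma}

\begin{proof}
Take $f\colon\Gamma\to\Gamma$ as in Theorem~\ref{thm:BH}. By Euler characteristic, $\Gamma$ has $r\leq3n-3$ edges. Given $i$ and $j$, irreducibility provides $0\leq s<r$ with $(M^s)_{ji}\geq1$. A diagonal entry of a non-negative matrix is at most its spectral radius, so
\[M_{ij}\leq(M^{s+1})_{ii}\leq\lambda_f^{s+1}\leq C^{3n-3}.\]
There are therefore finitely many possibilities for $\Gamma$ and for the edge paths $f(e_i)$. These data determine $\Phi$ up to conjugacy.
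\end{proof}

\subsection{Finite quotients of free-by-cyclic groups}\label{sec:quotients}
Every finite index subgroup of $F$ contains a characteristic subgroup $K$ of finite index, and such a $K$ is admissible. The subgroup $K\langle t\rangle$ has finite index in $G$ and meets $F$ in $K$. Hence $G$ induces the full profinite topology on $F$, and $\widehat G=\widehat F\rtimes\Zh$ with $\widehat F=\ker\widehat\varphi$; compare \cite[Lemma~2.2]{BR}.

It follows that $K\mapsto\overline K$ is a bijection from the admissible subgroups to the open subgroups of $\widehat F$ that are normal in $\widehat G$. It preserves the index, and for $k\in\Z$ we have
\begin{equation}\label{eq:cosets}
\varphi^{-1}(k)/K=\widehat\varphi^{\,-1}(k)/\overline K.
\end{equation}
Moreover $\overline K\cong\widehat K$ has abelianisation $H_1(K;\Z)\otimes\Zh$. Conjugation gives a continuous action of $\widehat G/\overline K$ on this module, extending the action of $G/K$ on $H_1(K;\Z)$.

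A group is \emph{conjugacy separable} if any two non-conjugate elements have non-conjugate images in some finite quotient.

\begin{thm}[{\cite[Theorem~A]{DHKT}}]\label{thm:CS}
Free-by-cyclic groups are conjugacy separable.
\end{thm}

\section{Lefschetz numbers and stretch factors}\label{sec:lefschetz}

Fix a free-by-cyclic group $(G,\varphi)$ and a topological representative $f\colon\Gamma\to\Gamma$ of its monodromy. Let $M$ be the incidence matrix and $v$ the number of vertices of $\Gamma$. Let $T$ be the universal cover of $\Gamma$, with deck group $F$.

The following lemma comes from counting legal segments, in the manner of the analysis of Nielsen paths in \cite[Section~3]{BH}.

\begin{lemma}[No cancellation]\label{lem:signs}
Suppose that $f$ is a train track map, and let $h\colon T\to T$ be a lift of $f^k$ for some $k\geq1$. Then $T$ has no edges $e$ and $e'$ such that $h(e)$ traverses $e$ backwards and $h(e')$ traverses $e'$ forwards.
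\end{lemma}

\begin{proof}
Call an edge path in $T$ legal if its projection is legal. Legal paths are geodesics, and their subpaths and their images under $h$ are legal.

Suppose that $e$ and $e'$ exist. They are distinct, since the geodesic $h(e)$ cannot traverse an edge twice. The hypothesis does not depend on their orientations, so we may orient them as the first and last edges of a geodesic $\sigma$. Write $\sigma=\sigma_1\cdots\sigma_m$ as a concatenation of legal paths, with $m$ as small as possible.

The geodesic $h(\sigma_1)$ contains $h(e)$, so it traverses $e$ backwards. Its terminal vertex $x$ therefore lies on the side of $e$ away from $e'$. Likewise $h(\sigma_m)$ traverses $e'$ forwards, so its terminal vertex $y$ lies on the side of $e'$ away from $e$. Hence the geodesic $[x,y]$ contains $\sigma$.

However, $x$ is joined to $y$ by the concatenation of the $m-1$ legal paths $h(\sigma_2),\dots,h(\sigma_m)$. Tightening a concatenation of geodesics in a tree leaves at most one subpath of each. So $[x,y]$, and with it $\sigma$, is a concatenation of at most $m-1$ legal paths. This contradicts the choice of $m$.
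\end{proof}

\begin{prop}\label{prop:trace}
Let $k\geq1$.
\begin{enumerate}
\item We have $\cL_\varphi(k)\leq\tr M^k+v$.
\item If $f$ is a train track map, then $\cL_\varphi(k)\geq\tr M^k-v$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $t\in\varphi^{-1}(1)$, and let $\tilde f$ be the lift of $f$ with $\tilde f\circ u=(tut^{-1})\circ\tilde f$ for all $u\in F$. For $g=wt^k$ with $w\in F$, put $f_g=w\circ\tilde f^k$. The maps $f_g$, for $g\in\varphi^{-1}(k)$, are the lifts of $f^k$, and they satisfy
\begin{equation}\label{eq:lifts}
u\circ f_g\circ u'=f_{ugu'}\qquad(u,u'\in F).
\end{equation}

Let $K$ be admissible. Then $f_g$ descends to the finite graph $\Gamma_K=K\backslash T$, and acts on $H_1(\Gamma_K;\Z)=H_1(K;\Z)$ as conjugation by $g$. Write $a_i(g)$ for its trace on the cellular $i$-chains of $\Gamma_K$. The Hopf trace formula gives $L_K(g)=a_0(g)-a_1(g)$.

The number $a_0(g)$ counts fixed vertices. As $F/K$ acts freely on $\Gamma_K$, each vertex of $\Gamma_K$ is fixed by $f_g$ for at most one coset $gK$. So the mean of $a_0$ over the cosets is at most $v$, and
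\begin{equation}\label{eq:SK}
|\cL_K(k)-S_K|\leq v,\qquad\text{where}\quad S_K=\frac1{[F:K]}\sum_{gK\subseteq\varphi^{-1}(k)}|a_1(g)|.
\end{equation}

To compute $a_1$, orient each edge $e$ of $\Gamma$ and choose a lift $\tilde e$. A \emph{crossing} $c$ consists of an edge $e$ and a position in the edge path $f^k(e)$ at which it traverses $e$. Its sign $\varepsilon_c$ is $1$ or $-1$ according as the passage is forwards or backwards. There are $\tr M^k$ crossings. For each crossing $c$ there is a unique $g_c\in\varphi^{-1}(k)$ such that $f_{g_c}(\tilde e)$ traverses $\tilde e$ at that position.

By \eqref{eq:lifts}, for $u\in F$ the path $f_g(u\tilde e)$ traverses the edge $gug_c^{-1}\tilde e$ at the position $c$. This edge has the same image in $\Gamma_K$ as $u\tilde e$ exactly when $ug_cu^{-1}\in gK$. Therefore
\begin{equation}\label{eq:a1}
a_1(g)=\sum_{(c,\,uK)\,:\ ug_cu^{-1}\in gK}\varepsilon_c,
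\end{equation}
where $c$ runs over the crossings and $uK$ over $F/K$. Each of the $[F:K]\tr M^k$ pairs $(c,uK)$ occurs for exactly one coset $gK$. Hence $S_K\leq\tr M^k$, with equality if no sum \eqref{eq:a1} contains terms of both signs. Together with \eqref{eq:SK}, this proves (1).

Now let $f$ be a train track map. Take crossings $c$ and $c'$, on edges $e$ and $e'$, with $\varepsilon_c=-1$ and $\varepsilon_{c'}=1$. Suppose that $g_c=ug_{c'}u^{-1}$ with $u\in F$. Then $h=f_{g_c}=u\circ f_{g_{c'}}\circ u^{-1}$ maps $\tilde e$ backwards over itself and $u\tilde e'$ forwards over itself, contrary to Lemma~\ref{lem:signs}. So $g_c$ and $g_{c'}$ are not conjugate by an element of $F$. They are then not conjugate in the free-by-cyclic group $G_k=\varphi^{-1}(k\Z)$, because $G_k=F\langle g_{c'}\rangle$.

There are finitely many such pairs $c,c'$. By Theorem~\ref{thm:CS}, there is a finite quotient $G_k/N$ in which every pair $g_c,g_{c'}$ remains non-conjugate. For any admissible $K\leq N\cap F$, no sum \eqref{eq:a1} contains terms of both signs. Thus $S_K=\tr M^k$, and (2) follows from \eqref{eq:SK}.
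\end{proof}

Define the growth rate
\[\Lambda_\varphi=\limsup_{k\to+\infty}\bigl(1+\cL_\varphi(k)\bigr)^{1/k}.\]
Since $\limsup_k(\tr M^k)^{1/k}=\lambda_f\geq1$, the proposition has the following consequence.

\begin{corollary}\label{cor:growth}
We have $\Lambda_\varphi\leq\lambda_f$, with equality if $f$ is a train track map. In particular $\Lambda_\varphi$ is always finite, and $\Lambda_\varphi=\lambda(\Phi)$ when the monodromy $\Phi$ is irreducible.\qed
\end{corollary}

\begin{remark}\label{rem:older}
We shall use the equality only for irreducible $\Phi$, and there Theorem~\ref{thm:CS} can be replaced by older results. If $\Phi$ is atoroidal then $G$ is hyperbolic \cite{Brinkmann}. Otherwise $\Phi$ has finite order or is induced by a homeomorphism of a compact surface (\cite[Theorem~4.1]{BH}, \cite[Theorem~A.4]{Mutanguha}), so $G$ is virtually the fundamental group of a compact orientable $3$-manifold. Hyperbolic free-by-cyclic groups are conjugacy separable by \cite{HW,Agol,MZ}, and compact orientable $3$-manifold groups are so by \cite{HWZ}. In either case, $G$ has a finite index subgroup $G_0$ all of whose finite index subgroups are conjugacy separable.

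Put $F_0=F\cap G_0$ and $\varphi(G_0)=d\Z$ with $d\geq1$. Let $f$ be a train track representative of $\Phi$, and take $g\in G_0\cap\varphi^{-1}(d)$. Then $f_g$ descends to a train track map on $F_0\backslash T$, which represents the monodromy of $(G_0,\varphi/d)$. Say it has incidence matrix $M_0$ and $v_0$ vertices. Lifting preserves the lengths of paths, so $M_0$ has spectral radius $\lambda_f^d$.

The proof of Proposition~\ref{prop:trace}(2) applies to $G_0$, and in it we may take $K$ to be normal in $G$. The sum in \eqref{eq:def} for $G_0$ and $k$ is then part of the sum for $G$ and $dk$. Hence
\[[F:F_0]\,\cL_\varphi(dk)\geq\tr M_0^k-v_0\qquad(k\geq1),\]
which gives $\Lambda_\varphi\geq\lambda_f$, as required.
\end{remark}

\section{Regularity}\label{sec:regularity}

\begin{defn}
Let $(G_A,\varphi_A)$ and $(G_B,\varphi_B)$ be free-by-cyclic groups. An isomorphism $\Theta\colon\widehat G_A\to\widehat G_B$ \emph{has unit} $\mu\in\Zh^\times$ if $\widehat\varphi_B\circ\Theta=\mu\,\widehat\varphi_A$.
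\end{defn}

Replacing $\varphi_A$ by $-\varphi_A$ changes $\mu$ to $-\mu$. The next observation, made also in \cite{BR,HK}, is our only use of the Betti number in proving Theorem~A.

\begin{lemma}\label{lem:unit}
If $b_1(G_A)=1$, then every isomorphism $\Theta\colon\widehat G_A\to\widehat G_B$ has a unit.
\end{lemma}

\begin{proof}
The abelianisation of $\widehat G$ is $H_1(G;\Z)\otimes\Zh$, so $b_1(G_B)=1$ too. Thus $\widehat\varphi_A$ and $\widehat\varphi_B$ identify the abelianisations modulo torsion with $\Zh$. The automorphism of $\Zh$ induced by $\Theta$ is multiplication by a unit.
\end{proof}

For an element $x$ of a profinite group, such as $\GL_d(\Zh)$, the map $a\mapsto x^a$ extends continuously from $\Z$ to $\Zh$. This defines $x^\mu$ for $\mu\in\Zh$.

\begin{prop}\label{prop:power}
Let $B\in\GL_d(\Z)$ have an eigenvalue $\beta$ with $|\beta|>1$, and let $\mu\in\Zh$. If $P(B^\mu)=0$ for some non-zero $P\in\Z[x]$, then $\mu\in\Z$.
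\end{prop}

\begin{proof}
Write $P=\sum_{j\in J}p_jx^j$ with every $p_j\neq0$, and put $s=|J|$ and $C=\sum_j|p_j|$. We claim that for every $N\geq1$ there are distinct $i,j\in J$ and an integer $r$ such that
\begin{equation}\label{eq:claim}
(i-j)\mu\equiv r\pmod N\qquad\text{and}\qquad 1\leq|\beta|^r\leq C.
\end{equation}
This suffices. Only finitely many triples $(i,j,r)$ can occur, so one of them serves for infinitely many factorials $N$, and then $(i-j)\mu=r$ in $\Zh$. Reduction modulo $i-j$ shows that $i-j$ divides $r$. As $\Zh$ is torsion-free, $\mu=r/(i-j)\in\Z$.

Fix $N$. Let $\cO$ be the ring of integers of $\Q(\beta)$, and let $\Nm$ be the norm to $\Q$. Let $\beta_1,\dots,\beta_\ell$ be the conjugates of $\beta$, and put $R=\prod_\nu\max(1,|\beta_\nu|)>1$. There exist $\delta>0$ and arbitrarily large multiples $m$ of $N$ for which
\begin{equation}\label{eq:big}
q:=|\Nm(\beta^m-1)|=\prod_\nu|\beta_\nu^m-1|\geq\delta R^m.
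\end{equation}
Indeed, a factor with $|\beta_\nu|\neq1$ is asymptotic to $\max(1,|\beta_\nu|)^m$. By recurrence in a compact torus, we can let $m\to\infty$ through multiples of $N$ in such a way that $\beta_\nu^m\to\beta_\nu^N$ for all $\nu$ with $|\beta_\nu|=1$. These limits differ from $1$, as $\beta$ is not a root of unity.

Take such an $m$. Choose a positive integer $a$ so close to $\mu$ that $a\equiv\mu\pmod m$ and $B^a\equiv B^\mu\pmod q$. Then $P(B^a)/q$ is an integer matrix, so its eigenvalue $P(\beta^a)/q$ lies in $\cO$. Since $\beta^m-1$ divides $q$ in $\cO$, it divides $P(\beta^a)$.

The residues $ja$ modulo $m$, for $j\in J$, are at most $s$ points on a circle of length $m$. They therefore leave a gap of length at least $m/s$. Rotating the circle, we find integers $b\geq0$ and $n_j$ with
\[n_j\equiv ja+b\pmod m\qquad\text{and}\qquad0\leq n_j\leq(1-1/s)m.\]
The element $\xi=\sum_jp_j\beta^{n_j}$ of $\cO$ is congruent to $\beta^bP(\beta^a)$ modulo $\beta^m-1$. So $q$ divides $\Nm(\xi)$. On the other hand,
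\[|\Nm(\xi)|\leq C^\ell R^{(1-1/s)m},\]
and by \eqref{eq:big} this is less than $q$ once $m$ is large. Hence $\xi=0$.

In particular $s\geq2$. Choose $i\in J$ with $n_i$ largest, and then $j\in J\setminus\{i\}$ with $n_j$ largest. From $\xi=0$ we get $|\beta|^{n_i}\leq C|\beta|^{n_j}$. Thus $r=n_i-n_j$ satisfies \eqref{eq:claim}.
\end{proof}

\begin{corollary}\label{cor:traces}
Let $A,B\in\GL_d(\Z)$ and let $\mu\in\Zh^\times$ with $\mu\neq-1$. If $A$ is conjugate to $B^\mu$ in $\GL_d(\Zh)$, then $\tr A=\tr B$.
\end{corollary}

\begin{proof}
We may assume that $\mu\neq1$, so that $\mu\notin\Z$. The characteristic polynomial of $A$ annihilates $B^\mu$. By Proposition~\ref{prop:power}, the eigenvalues of $B$ all lie in the closed unit disc. By Kronecker's theorem they are $N$th roots of unity, for some $N$.

The sequence $\tr B^a$ thus has period $N$. By continuity, $\tr A=\tr B^\mu=\tr B^a$ for any integer $a\equiv\mu\pmod N$. Such an $a$ is coprime to $N$, so $\tr B^a$ is a Galois conjugate of the integer $\tr B$, and hence equal to it.
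\end{proof}

\section{Profinite invariance of Lefschetz numbers}\label{sec:invariance}

\begin{prop}\label{prop:invariance}
Let $(G_A,\varphi_A)$ and $(G_B,\varphi_B)$ be free-by-cyclic groups, and let $\Theta\colon\widehat G_A\to\widehat G_B$ be an isomorphism with unit $\mu\neq-1$. Then conclusions (1)--(4) of Theorem~B hold, with no change of sign.
\end{prop}

\begin{proof}
The map $\Theta$ carries $\widehat F_A=\ker\widehat\varphi_A$ onto $\widehat F_B=\ker\widehat\varphi_B$. Abelianising gives (1).

By Section~\ref{sec:quotients}, the rule $\Theta(\overline K_A)=\overline K_B$ is an index-preserving bijection between the admissible subgroups of $F_A$ and those of $F_B$. Fix such a pair $K_A,K_B$ and an integer $k$. Use $\Theta$ to identify $\widehat G_A/\overline K_A$ with $E=\widehat G_B/\overline K_B$. By \eqref{eq:cosets},
\begin{align*}
\varphi_B^{-1}(k)/K_B&=\{x\in E:\widehat\varphi_B(x)=k\},\\
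\varphi_A^{-1}(k)/K_A&=\{x\in E:\widehat\varphi_B(x)=\mu k\}.
\end{align*}
The map $x\mapsto x^\mu$ permutes the profinite group $E$, with inverse $x\mapsto x^{1/\mu}$, and it multiplies $\widehat\varphi_B$ by $\mu$. So it is a bijection from the first set to the second.

Suppose that it sends $g_BK_B$ to $g_AK_A$. Let $A$ and $B$ be the integer matrices by which $g_A$ and $g_B$ act on $H_1(K_A;\Z)$ and $H_1(K_B;\Z)$. The isomorphism
\[H_1(K_A;\Z)\otimes\Zh\longrightarrow H_1(K_B;\Z)\otimes\Zh\]
induced by $\Theta$ conjugates $A$ to $B^\mu$. By Corollary~\ref{cor:traces}, $L_{K_A}(g_A)=L_{K_B}(g_B)$. Averaging the absolute values and taking the supremum gives (3).

When $K_A=F_A$ and $K_B=F_B$, the same equality says that $\Phi_A^k$ and $\Phi_B^k$ have equal traces on homology for every $k$. This gives (2). Finally, (3) implies that $\Lambda_{\varphi_A}=\Lambda_{\varphi_B}$ and $\Lambda_{-\varphi_A}=\Lambda_{-\varphi_B}$, so (4) follows from Corollary~\ref{cor:growth}.
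\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:unit}, an isomorphism $\widehat G_A\to\widehat G_B$ has a unit $\mu$. Replace $\varphi_A$ by $-\varphi_A$ if $\mu=-1$, and apply Proposition~\ref{prop:invariance}.
\end{proof}

\section{Almost profinite rigidity for free-by-cyclic groups}\label{sec:main}

\begin{thmA}
If $G$ is free-by-cyclic and $b_1(G)=1$, then up to isomorphism only finitely many irreducible free-by-cyclic groups are profinitely isomorphic to $G$. In particular, if $G$ is itself irreducible, then it is almost profinitely rigid amongst irreducible free-by-cyclic groups.
\end{thmA}

\begin{proof}
Fix $\varphi\colon G\to\Z$ with fibre of rank $n$. Put $C=\max\{\Lambda_\varphi,\Lambda_{-\varphi}\}$, which is finite by Corollary~\ref{cor:growth}. Let $(G',\psi)$ be a free-by-cyclic group profinitely isomorphic to $G$, with irreducible monodromy $\Psi$. By parts (1) and (3) of Theorem~B and by Corollary~\ref{cor:growth}, the fibre of $G'$ has rank $n$ and
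\[\lambda(\Psi)=\Lambda_\psi\leq C.\]
So $\Psi$ lies in one of finitely many conjugacy classes of $\Out(F_n)$. This is Lemma~\ref{lem:finite} if $n\geq2$, and it is trivial if $n=1$. The conjugacy class of $\Psi$ determines $G'$ up to isomorphism.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary C]
Let $G$ be super irreducible. Then $1$ is not an eigenvalue of $\Phi$ on $H_1(F;\Q)$, so $b_1(G)=1$. Super irreducibility says that every positive power of $\Phi$ has irreducible characteristic polynomial on $H_1(F;\Q)$. This condition depends only on the characteristic polynomial of $\Phi$, and is preserved by inversion. By Theorem~B(2), every free-by-cyclic group profinitely isomorphic to $G$ is super irreducible.

As observed by Gersten and Stallings \cite{GS}, such a group is irreducible: if the monodromy permuted the conjugacy classes of proper non-trivial free factors $U_i$, then some positive power would preserve $H_1(U_1;\Q)$. Now apply Theorem~A.
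\end{proof}

\section{Profinite conjugacy in \texorpdfstring{$\Out(F_n)$}{Out(Fn)}}\label{sec:conjugacy}

We pass from conjugate automorphisms to isomorphic completions as in \cite{LiuMCG,HK}. Since the unit is then $1$, no assumption on homology is needed.

\begin{proof}[Proof of Theorem D]
Let $\Phi_A,\Phi_B\in\Out(F_n)$ be irreducible, with conjugate images in $\Out(\widehat F_n)$. Form the groups $G_A=F_n\rtimes\langle t_A\rangle$ and $G_B=F_n\rtimes\langle t_B\rangle$ with these monodromies. By hypothesis there are an automorphism $\theta$ of $\widehat F_n$ and an element $w\in\widehat F_n$ such that
\[\theta(t_Axt_A^{-1})=(wt_B)\,\theta(x)\,(wt_B)^{-1}\qquad(x\in\widehat F_n).\]
Then $xt_A^a\mapsto\theta(x)(wt_B)^a$, for $x\in\widehat F_n$ and $a\in\Zh$, is an isomorphism $\widehat G_A\to\widehat G_B$ with unit $1$. Proposition~\ref{prop:invariance} gives $\lambda(\Phi_A)=\lambda(\Phi_B)$, and Lemma~\ref{lem:finite} completes the proof.
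\end{proof}

\end{document}
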